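\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Stable driven McKean--Vlasov SDEs: a short proof]{Stable driven McKean--Vlasov SDEs with distributional interaction kernel: a short proof through translation invariance}
\author{Claude}
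\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the well-posedness theorem of Chaudru de Raynal, Jabir and Menozzi for McKean--Vlasov SDEs with additive $\alpha$-stable noise and an interaction kernel in $L^r(B^\beta_{p,q})$. The proof rests on one stability estimate for the marginal laws. Applied to a process and its own translate, this estimate shows that the convolved drift is Lipschitz in space, so that the SDE can be solved path by path. The same estimate gives a contraction and uniqueness. No mollification, tightness, martingale problem, It\^o calculus or result on singular linear SDEs is used. We obtain strong well-posedness under the condition originally required for weak well-posedness, for every non-degenerate symmetric stable noise.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Framework}
Let $0\le t<T<\infty$, and let $\mW$ be a non-degenerate symmetric $\alpha$-stable process in $\R^d$, with $\alpha\in(1,2]$. We study the McKean--Vlasov SDE
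\begin{equation}\label{main}
X_s=\xi+\int_t^s (b_v\star\mu_v)(X_v)\,dv+\mW_s-\mW_t,\qquad \mu_s=\Law(X_s),\quad s\in[t,T].
\end{equation}
The initial value $\xi$ has an arbitrary law $\mu\in\mathcal P(\R^d)$, and $\star$ is the convolution in space. The kernel may be a distribution:
\begin{equation}\label{A}\tag{A}
b\in L^r\big((t,T],B^\beta_{p,q}(\R^d,\R^d)\big),\qquad \beta\in(-1,0],\quad p,q,r\in[1,\infty].
\end{equation}
Chaudru de Raynal, Jabir and Menozzi \cite[Theorem 1]{CJM} proved that \eqref{main} is weakly well-posed when
\begin{equation}\label{C0}\tag{$\mathbf{C0}$}
\beta>1-\alpha+\frac dp+\frac\alpha r,
\end{equation}
and strongly well-posed when $\mW$ is rotationally invariant and
\begin{equation}\label{C0S}\tag{$\mathbf{C0_S}$}
\beta>2-\frac32\alpha+\frac dp+\frac\alpha r.
\end{equation}
Our aim is an elementary proof of both statements.

\medskip
\noindent\textbf{Well-posedness through singular linear SDEs.}
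The proof in \cite{CJM} mollifies $b$, solves the non-linear Fokker--Planck equation by a stability argument in weighted Lebesgue--Besov spaces, and builds a martingale solution by tightness. The law is then frozen, and \eqref{main} is treated as a linear SDE with an irregular drift. Weak uniqueness comes from a backward Kolmogorov equation, and pathwise uniqueness from the theorems of Krylov--R\"ockner \cite{KR} and Xie--Zhang \cite{XZ}. This last step is responsible for \eqref{C0S}. Hao, R\"ockner and Zhang \cite{HRZ} recover the same two thresholds for isotropic noise, within a much wider kinetic theory. They use time-weighted Schauder estimates, a contraction for the Fokker--Planck equation and Zvonkin's transformation. More singular kernels are allowed in \cite{HRZ,CJM2} when the initial law is regular. For Brownian noise, see also the approach of Huang, Ren and Wang \cite{HRW1,HRW2}, based on time-weighted distances between flows of laws.

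\medskip
\noindent\textbf{Regularity of the convolved drift.}
It is known that $b_s\star\mu_s$ is smoother than these thresholds suggest. In the Brownian case, Han \cite{Han} bootstraps the regularity of the density and notes that the drift is Lipschitz at positive times, with a constant that may blow up at the initial time. For fractional noise, Anzeletti, Galeati, Richard and Tanr\'e \cite{AGRT} construct solutions whose drift lies in $L^1(C^1_b)$, under extra assumptions on $b$ and $\mu$. The closest result to ours is due to Hao \cite{Hao}. For isotropic stable noise and $b\in L^\infty(B^\beta_{\infty,\infty})$, he proves strong well-posedness as soon as $\beta>1-\alpha$, by way of regularity estimates for the marginal laws. He also treats $\alpha\le1$, which we do not. The fact that \eqref{C0S} is unnecessary is therefore his in that setting. We know \cite{Hao} only through its statement and outline, and make no claim about how far its method extends.

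\medskip
\noindent\textbf{A Lipschitz drift from translation invariance.}
Here the Lipschitz bound needs no separate regularity theory. Equation \eqref{main} commutes with translations, so a stability estimate for two solutions also compares a solution with its translate by $y$. The outcome is a bound of order $|y|$ on the increments of the drift. A uniqueness proof needs a stability estimate in any case, and so the regularity comes at almost no cost. The density is never estimated beyond the index $-\beta$ needed to define the drift, and no product rule in Besov spaces is used.

This use of translations is classical elsewhere: it is how $L^1$-contraction gives $BV$ bounds for scalar conservation laws \cite{Kru}. We have not seen it applied to \eqref{main}. From \cite{CJM} we take the Duhamel formulation, the choice of the dual Besov space, and the observation (called dequadrification there) that unit mass makes the a priori estimate linear. Time-weighted norms for mild solutions are standard, see e.g.\ \cite{Kato,HRZ}. No result of the papers above is used in the proof.

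\medskip
\noindent\textbf{Organization of the paper.}
The theorem and the strategy are presented below. Section \ref{sec:besov} contains the few facts we need on Besov spaces, and Section \ref{sec:proof} proves the theorem. Two standard lemmas are proved in the appendices.

\subsection{Main result}
For $\alpha=2$, $\mW$ is a Brownian motion. For $\alpha<2$ we make the same assumption as \cite{CJM}, which covers cylindrical processes.

\medskip
\noindent\textbf{Assumption (UE).} In polar coordinates $z=\varrho\zeta$, the L\'evy measure of $\mW$ is $\nu(dz)=\varrho^{-1-\alpha}d\varrho\,w(d\zeta)$. Here $w$ is a finite symmetric measure on $\mathbb S^{d-1}$, and for some $c>0$,
\[
\int_{\mathbb S^{d-1}}|\lambda\cdot\zeta|^\alpha\,w(d\zeta)\ge c|\lambda|^\alpha,\qquad\lambda\in\R^d.
\]

Primes denote conjugate exponents. Set
\[
E:=B^{-\beta}_{p',q'}(\R^d),\qquad \kappa_0:=\frac1\alpha\Big(-\beta+\frac dp\Big)\ge 0 .
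\]
If $\mu_s\in E$, then $b_s\star\mu_s$ is a bounded continuous function, see \eqref{D} below.

A \emph{basis} is a filtered probability space on which $\mW$ is adapted and $(\mW_s-\mW_v)_{s\ge v}$ is independent of $\cF_v$ for each $v$. A \emph{(weak) solution} is a c\`adl\`ag adapted process $X$ on some basis such that $\mu_s\in E$ for almost every $s$,
\begin{equation}\label{class}
\int_t^T|b_s\star\mu_s|_{L^\infty}\,ds<\infty,
\end{equation}
and \eqref{main} holds almost surely. It is \emph{strong} if it is adapted to the completed filtration generated by $\xi$ and $\mW-\mW_t$.

\begin{thm}\label{THM}
Assume \eqref{A}, \eqref{C0} and, if $\alpha<2$, \textbf{\upshape(UE)}. Let $\mu\in\mathcal P(\R^d)$.
\begin{itemize}
\item[(i)] On any basis, and for any $\cF_t$-measurable $\xi$ with law $\mu$, equation \eqref{main} has a strong solution. For $s\in(t,T]$ its marginal law $\mu_s$ has a density $\rho_s$, and
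\begin{equation}\label{integrability}
\int_t^T|\rho_s|_{B^{-\beta}_{p',q'}}^{\bar r}\,ds<\infty\qquad\text{for all }\bar r\in[r',1/\kappa_0),
\end{equation}
with the convention $1/0=\infty$.
\item[(ii)] Pathwise uniqueness and uniqueness in law hold. All solutions with initial law $\mu$ have the same drift $F_s=b_s\star\mu_s$ for almost every $s$, and $\int_t^T\Lip(F_s)\,ds<\infty$.
\end{itemize}
\end{thm}

\begin{rem}[Relation with \cite{CJM}]
Theorem \ref{THM} contains both parts of \cite[Theorem 1]{CJM}. Uniqueness is asserted there among solutions satisfying \eqref{integrability}. These satisfy \eqref{class}, by \eqref{D} and H\"older's inequality with $\bar r=r'$. Moreover \eqref{C0S} implies \eqref{C0}, since $\alpha\le2$. Neither \eqref{C0S} nor rotational invariance is needed here.
\end{rem}

\subsection{Strategy of proof}\label{sec:strategy}
After a shift in time, we take $t=0$ and $\mW_0=0$. The unknown of our fixed point problem is the drift. Let $\cL$ be the space of Borel maps $F:[0,T]\times\R^d\to\R^d$, continuous in space, such that
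\[
|F|_\cL:=\int_0^T|F_s|_{L^\infty}\,ds<\infty .
\]
It is a Banach space once we identify drifts that agree for almost every $s$. For $F\in\cL$, an \emph{$F$-process} is a c\`adl\`ag adapted process on some basis such that
\begin{equation}\label{linear}
X_s=X_0+\int_0^sF_v(X_v)\,dv+\mW_s,\qquad s\in[0,T].
\end{equation}
Thus a solution of \eqref{main} is an $F$-process for which $F_s=b_s\star\mu_s$. The only probabilistic input is the following formula, where $p^\alpha_s$ is the density of $\mW_s$. It is proved in Appendix \ref{app:duhamel}.

\begin{lemma}[Duhamel formula]\label{lem:duhamel}
Let $F\in\cL$. The marginal laws of any $F$-process satisfy, for every $s\in(0,T]$ and in the sense of tempered distributions,
\begin{equation}\label{duhamel}
\mu_s=p^\alpha_s\star\mu_0-\int_0^s\Div\big(p^\alpha_{s-v}\star(F_v\mu_v)\big)\,dv .
\end{equation}
\end{lemma}

Let $\Phi(F)_s:=b_s\star\Law(X_s)$, where $X$ is an $F$-process with initial law $\mu$, and write $F^y_s=F_s(\cdot-y)$. In short time, a single estimate drawn from \eqref{duhamel} will give both
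\[
|\Phi(F)-\Phi(G)|_\cL\le\tfrac12|F-G|_\cL
\qquad\text{and}\qquad
|\Phi(F)-\Phi(F)^y|_\cL\le\tfrac12\big(|y|+|F-F^y|_\cL\big).
\]
The first inequality is the contraction. The second shows that the condition $|F-F^y|_\cL\le|y|$ is preserved by $\Phi$. The iteration therefore stays among Lipschitz drifts, for which \eqref{linear} is an ordinary differential equation.

\subsection{Notations}
For a finite signed or $\R^d$-valued measure $J$, $|J|_\TV$ is the total mass of its variation. A density is identified with the measure it defines, so that $|f|_\TV=|f|_{L^1}$. A superscript $y\in\R^d$ denotes translation by $y$: $f^y=f(\cdot-y)$, and $\mu^y=\Law(\xi+y)$ if $\mu=\Law(\xi)$.

Condition \eqref{C0} is equivalent to $\kappa_0+1/\alpha<1/r'$. We fix $\kappa$ such that
\begin{equation}\label{kappa}
\kappa>\kappa_0\qquad\text{and}\qquad a:=\kappa+\frac1\alpha<\frac1{r'} .
\end{equation}
Constants $C$ depend only on $d,\beta,p,r,\kappa$ and the law of $\mW$.

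\section{Besov spaces and associated tools}\label{sec:besov}

\subsection{Reminders on Besov spaces}
Let $\chi$ be a smooth function equal to $1$ on $\{|\lambda|\le1\}$ and to $0$ on $\{|\lambda|\ge3/2\}$. Define $\phi_j$ by $\hat\phi_0=\chi$ and $\hat\phi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\ge1$, and put $\Delta_jf=\phi_j\star f$. We use the Littlewood--Paley norm \cite[Section 2.3.1]{Tri}
\[
|f|_{B^\gamma_{\ell,m}}=\Big(\sum_{j\ge0}\big(2^{j\gamma}|\Delta_jf|_{L^\ell}\big)^m\Big)^{1/m},
\]
with a supremum if $m=\infty$. Two properties follow at once from this definition.

\begin{itemize}
\item[(i)] \emph{Convolution with a measure.} Young's inequality, applied to each block, gives
\begin{equation}\label{Y}\tag{$\mathbf Y$}
|f\star J|_E\le|f|_E\,|J|_\TV .
\end{equation}
\item[(ii)] \emph{Duality.} For $f\in E$, the convolution with $b_s$ is, as usual, $b_s\star f=\sum_{|j-k|\le1}\Delta_jb_s\star\Delta_kf$. Each term belongs to $L^p\star L^{p'}$, hence is bounded and continuous. By H\"older's inequality, first in space and then along each of the three diagonals, the series converges uniformly and
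\begin{equation}\label{D}\tag{$\mathbf D$}
|b_s\star f|_{L^\infty}\le h_s|f|_E,\qquad\text{where } h_s:=6|b_s|_{B^\beta_{p,q}} .
\end{equation}
By \eqref{A}, $h\in L^r(0,T)$. Clearly $b_s\star f^y=(b_s\star f)^y$.
\end{itemize}
If $(\mu_s)$ are the marginal laws of a c\`adl\`ag process, each term of the series for $(b_s\star\mu_s)(x)$ is Borel in $(s,x)$, and so is the sum. We set it to $0$ at the negligible set of times where $b_s\notin B^\beta_{p,q}$ or $\mu_s\notin E$.

\subsection{A weighted norm and the heat kernel}
For $0<s\le1$ we combine the two norms that enter the equation:
\[
\|f\|_s:=|f|_E+s^{-\kappa}|f|_\TV .
\]
The usual bounds on the stable density then take the following form, proved in Appendix \ref{app:hk}.

\begin{lemma}[Heat kernel bounds]\label{lem:hk}
There is a constant $C_0\ge1$ such that, for all $0<\tau\le s\le1$, $\mu\in\mathcal P(\R^d)$, $y\in\R^d$ and all finite $\R^d$-valued measures $J$,
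\begin{equation}\label{HK}\tag{$\mathbf{HK}$}
\begin{gathered}
\|p^\alpha_s\star\mu\|_s\le C_0s^{-\kappa},\qquad
\|p^\alpha_s\star(\mu-\mu^y)\|_s\le C_0s^{-a}|y|,\\
\|\Div(p^\alpha_\tau\star J)\|_s\le C_0\tau^{-a}|J|_\TV .
\end{gathered}
\end{equation}
\end{lemma}

\section{Proof of Theorem \ref{THM}}\label{sec:proof}

We first work on a short interval. Since $\kappa r'<ar'<1$, H\"older's inequality gives, for $0\le u<T$ and $0<s\le T$,
\begin{equation}\label{small}
\int_u^Th_v(v-u)^{-a}\,dv\le\varepsilon,\qquad
\int_0^s(s-v)^{-a}h_v\,v^{-\kappa}\,dv\le\varepsilon s^{-\kappa},
\end{equation}
with $\varepsilon=C|h|_{L^r}T^{1/r'-a}$. The constant in the second bound is a Beta integral. Choose $T_0\in(0,1]$ such that
\begin{equation}\label{eps}
4C_0^2\,\varepsilon\le1\qquad\text{whenever }T\le T_0.
\end{equation}
This choice does not depend on $\mu$, and depends on $b$ only through an upper bound for $|h|_{L^r}$. We assume $T\le T_0$ until Section \ref{sec:global}.

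\subsection{Estimates on the marginal laws}
We consider drifts that satisfy
\begin{equation}\label{size}
|F_s|_{L^\infty}\le2C_0\,h_s\,s^{-\kappa}\qquad\text{for almost every }s\in(0,T].
\end{equation}
The right-hand side is integrable, because $\kappa r'<1$. In the next two proofs, norms are taken under the integral in \eqref{duhamel} by Minkowski's inequality, applied block by block for the Besov part.

\begin{lemma}[A priori bound]\label{lem:size}
Let $F\in\cL$ satisfy \eqref{size}, and let $(\mu_s)$ be the marginal laws of an $F$-process. For every $s\in(0,T]$, $\mu_s$ has a density and $|\mu_s|_E\le2C_0s^{-\kappa}$. In particular, the drift $b\star\mu_\cdot:=(b_s\star\mu_s)_s$ belongs to $\cL$ and satisfies \eqref{size}.
\end{lemma}

\begin{proof}
As $\mu_v$ has mass one, $|F_v\mu_v|_\TV\le|F_v|_{L^\infty}$. By \eqref{duhamel}, \eqref{HK}, \eqref{small} and \eqref{eps},
\[
\|\mu_s\|_s\le C_0s^{-\kappa}+2C_0^2\int_0^s(s-v)^{-a}h_v\,v^{-\kappa}\,dv\le2C_0s^{-\kappa}.
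\]
The same computation shows that the integral in \eqref{duhamel} converges absolutely in $L^1$, so $\mu_s$ has a density. The last assertion follows from \eqref{D}.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $F,G\in\cL$, with $F$ satisfying \eqref{size}, and let $y\in\R^d$. Let $(\mu_s)$ be the marginal laws of an $F$-process with initial law $\mu$. Let $(\tilde\mu_s)$ be those of a $G$-process with initial law $\mu^y$, and suppose that $\tilde\mu_s\in E$ for almost every $s$. Then
\begin{equation}\label{stab}
|b\star\mu_\cdot-b\star\tilde\mu_\cdot|_\cL\le\tfrac12\big(|y|+|F-G|_\cL\big).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
D_s:=|F_s\mu_s-G_s\tilde\mu_s|_\TV,\qquad I:=\int_0^Th_s\|\mu_s-\tilde\mu_s\|_s\,ds .
\]
By \eqref{D}, the left-hand side of \eqref{stab} is at most $I$. Subtracting the two Duhamel formulas and using \eqref{HK} gives
\[
\|\mu_s-\tilde\mu_s\|_s\le C_0s^{-a}|y|+C_0\int_0^s(s-v)^{-a}D_v\,dv .
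\]
Multiply by $h_s$ and integrate in $s$. By Tonelli's theorem and the first bound in \eqref{small},
\begin{equation}\label{I}
I\le C_0\varepsilon\Big(|y|+\int_0^TD_v\,dv\Big).
\end{equation}
In particular $I<\infty$, since $D_v\le|F_v|_{L^\infty}+|G_v|_{L^\infty}$. Next, write
$F_v\mu_v-G_v\tilde\mu_v=F_v(\mu_v-\tilde\mu_v)+(F_v-G_v)\tilde\mu_v$. By \eqref{size} and the definition of $\|\cdot\|_v$,
\[
D_v\le2C_0h_v\|\mu_v-\tilde\mu_v\|_v+|F_v-G_v|_{L^\infty}\qquad\text{for almost every }v.
\]
Insert this in \eqref{I}. By \eqref{eps} and $C_0\ge1$, we get $I\le\frac12I+\frac14\big(|y|+|F-G|_\cL\big)$, which proves \eqref{stab}.
\end{proof}

\subsection{From translations to strong solutions}
Define
\[
\cK:=\big\{F\in\cL:\ F\text{ satisfies \eqref{size}, and }|F-F^y|_\cL\le|y|\text{ for all }y\in\R^d\big\}.
\]
This set contains $0$. It is closed in $\cL$, because translations are isometries and a convergent sequence has a subsequence that converges uniformly in space for almost every $s$.

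\begin{lemma}[Lipschitz drifts]\label{lem:lip}
If $F\in\cK$, then $\int_0^T\Lip(F_s)\,ds\le d$. Consequently, on any basis and for any $\cF_0$-measurable $\xi$, there is exactly one $F$-process $X^F$ starting from $\xi$. It is a measurable, non-anticipative function of $(\xi,\mW)$, and this function depends only on $F$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be the canonical basis of $\R^d$ and $L_i(s):=\liminf_{n\to\infty}n|F_s-F_s^{e_i/n}|_{L^\infty}$. Fatou's lemma gives $\int_0^TL_i(s)\,ds\le1$. For $u\ge0$, a telescopic sum gives
\[
\big|F_s(x)-F_s(x-\lfloor un\rfloor e_i/n)\big|\le u\,n|F_s-F_s^{e_i/n}|_{L^\infty}.
\]
As $F_s$ is continuous, letting $n\to\infty$ yields $|F_s(x)-F_s(x-ue_i)|\le uL_i(s)$. Hence $\Lip(F_s)\le\sum_iL_i(s)$.

The rest is the Cauchy--Lipschitz theorem. For each fixed value of $(\xi,\mW)$, the Picard iterates of \eqref{linear} converge uniformly, and the solution is unique by Gronwall's lemma. Each iterate is a measurable, non-anticipative function of $(\xi,\mW)$.
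\end{proof}

\begin{prop}[Well-posedness in short time]\label{prop:local}
Let $\mu\in\mathcal P(\R^d)$. There is $F^*\in\cK$ such that, on any basis and for any $\cF_0$-measurable $\xi$ with law $\mu$, $X^{F^*}$ is a strong solution of \eqref{main}. Every solution with initial law $\mu$ has drift $F^*$, and is therefore of this form.
\end{prop}

\begin{proof}
For $F\in\cK$, let $\mu^F_s$ be the law of $X^F_s$ when $\xi$ has law $\mu$, and set $\Phi(F):=b\star\mu^F_\cdot$. We apply Lemma \ref{lem:stab} three times.

\smallskip
\noindent\emph{Invariance.} By Lemma \ref{lem:size}, $\Phi(F)$ satisfies \eqref{size}. The process $X^F+y$ is an $F^y$-process with initial law $\mu^y$. Its marginal laws are $(\mu^F_s)^y$, and $b_s\star(\mu^F_s)^y=\Phi(F)_s^y$. So \eqref{stab} with $G=F^y$ gives
\[
|\Phi(F)-\Phi(F)^y|_\cL\le\tfrac12\big(|y|+|F-F^y|_\cL\big)\le|y| .
\]
Thus $\Phi$ maps $\cK$ into itself.

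\smallskip
\noindent\emph{Existence.} For $F,G\in\cK$, \eqref{stab} with $y=0$ gives $|\Phi(F)-\Phi(G)|_\cL\le\frac12|F-G|_\cL$. By Banach's theorem, $\Phi$ has a fixed point $F^*\in\cK$. Then $X^{F^*}$ solves \eqref{main}, and it is a strong solution by Lemma \ref{lem:lip}.

\smallskip
\noindent\emph{Uniqueness.} Let $\tilde X$ be any solution with initial law $\mu$ and marginal laws $(\tilde\mu_s)$. By \eqref{class}, $G:=b\star\tilde\mu_\cdot$ belongs to $\cL$, and $\tilde X$ is a $G$-process. Lemma \ref{lem:stab} does not require $G\in\cK$. With $F=F^*$ and $y=0$, it gives $|F^*-G|_\cL\le\frac12|F^*-G|_\cL$. Hence $G=F^*$, and $\tilde X=X^{F^*}$ on its own basis by Lemma \ref{lem:lip}.
\end{proof}

\subsection{Arbitrary time horizon}\label{sec:global}
Now let $T$ be arbitrary. Compute $T_0$ from $|h|_{L^r(0,T)}$, and take $0=t_0<\dots<t_n=T$ with steps at most $T_0$. Since $T_0$ does not depend on the initial law, Proposition \ref{prop:local} applies successively on each $[t_i,t_{i+1}]$, with initial value $X_{t_i}$ and noise $\mW-\mW_{t_i}$. Concatenating gives a strong solution $X$ on $[0,T]$, whose drift $F$ satisfies $\int_0^T\Lip(F_s)\,ds\le nd$.

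The restriction of any solution to $[t_i,t_{i+1}]$ is a solution on that interval. By induction on $i$, every solution with initial law $\mu$ has drift $F$, and is the same measurable function of its initial value and its noise. The joint law of these two is fixed, by independence. This gives pathwise uniqueness and uniqueness in law, and proves (ii).

Finally, by Lemma \ref{lem:size}, $\mu_s$ has a density $\rho_s$ with
\[
|\rho_s|_E\le2C_0(s-t_i)^{-\kappa},\qquad s\in(t_i,t_{i+1}].
\]
So $\int_0^T|\rho_s|_E^{\bar r}\,ds<\infty$ whenever $\bar r<1/\kappa$. By uniqueness, the solution does not depend on $\kappa$, and \eqref{kappa} allows $\kappa$ arbitrarily close to $\kappa_0$. This proves \eqref{integrability}, and the theorem. \qed

\appendix

\section{Proof of Lemma \ref{lem:duhamel}}\label{app:duhamel}
Fix $s$ and a Schwartz function $f$. The path
\[
v\in[0,s]\ \longmapsto\ X_v+\mW_s-\mW_v=X_0+\mW_s+\int_0^vF_u(X_u)\,du
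\]
is absolutely continuous. The ordinary chain rule therefore gives
\[
f(X_s)=f(X_0+\mW_s)+\int_0^sF_v(X_v)\cdot\nabla f(X_v+\mW_s-\mW_v)\,dv .
\]
The integrand is bounded by $|F_v|_{L^\infty}|\nabla f|_{L^\infty}$, so we may take expectations under the integral. Since $\mW_s-\mW_v$ is independent of $X_v$ and has density $p^\alpha_{s-v}$,
\[
\E f(X_s)=\int_{\R^d}f\,(p^\alpha_s\star\mu_0)\,dx+\int_0^s\!\int_{\R^d}\nabla f\cdot\big(p^\alpha_{s-v}\star(F_v\mu_v)\big)\,dx\,dv .
\]
This is \eqref{duhamel} tested against $f$. \qed

\section{Proof of Lemma \ref{lem:hk}}\label{app:hk}
\noindent\emph{Lebesgue norms.} The law of $\mW_1$ is the convolution of a Schwartz function with a probability measure. This is clear if $\alpha=2$. If $\alpha<2$, it follows from the usual separation of small and large jumps, see e.g.\ \cite{Szt}. Indeed, by \textbf{(UE)}, the characteristic exponent $\psi(\lambda)=\int(1-\cos\lambda\cdot z)\,\nu(dz)$ is at least $c'|\lambda|^\alpha$ for some $c'>0$. Let $\psi_0$ be the same integral restricted to $\{|z|\le1\}$. Then $\psi_0(\lambda)\ge c'|\lambda|^\alpha-2\nu(|z|>1)$. Moreover $\psi_0$ is smooth and its derivatives grow at most linearly, because $\int_{|z|\le1}|z|^2\nu(dz)<\infty$. So $e^{-\psi_0}$ is a Schwartz function, while $e^{-(\psi-\psi_0)}$ is the characteristic function of a compound Poisson law.

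Hence $p^\alpha_1$ and all its derivatives belong to $L^1\cap L^\infty$. The scaling $p^\alpha_\tau=\tau^{-d/\alpha}p^\alpha_1(\tau^{-1/\alpha}\cdot)$ gives, for $k\le2$,
\begin{equation}\label{leb}
|\nabla^kp^\alpha_\tau|_{L^1}\le C\tau^{-k/\alpha},\qquad|\nabla^kp^\alpha_\tau|_{L^{p'}}\le C\tau^{-(k+d/p)/\alpha}.
\end{equation}

\smallskip
\noindent\emph{Besov norms.} Let $\tau\le1$, $k\in\{0,1\}$ and $f=\nabla^kp^\alpha_\tau$. We always have $|\Delta_jf|_{L^{p'}}\le C|f|_{L^{p'}}$. For $j\ge1$ we also have $|\Delta_jf|_{L^{p'}}\le C2^{-j}|\nabla f|_{L^{p'}}$, because $\int\phi_j=0$ and $\int|z||\phi_j(z)|\,dz\le C2^{-j}$. Put $\gamma:=\alpha\kappa-d/p$. By \eqref{kappa}, $0\le-\beta<\gamma<\alpha-1\le1$. So \eqref{leb} gives, for all $j\ge0$,
\[
|\Delta_jf|_{L^{p'}}\le C\tau^{-(k+d/p)/\alpha}\min\big(1,2^{-j}\tau^{-1/\alpha}\big)\le C\,2^{-j\gamma}\,\tau^{-\kappa-k/\alpha}.
\]
Multiplying by $2^{-j\beta}$ and summing over $j$, we get $|f|_E\le C\tau^{-\kappa-k/\alpha}$. For $\tau\le s\le 1$ we have $s^{-\kappa}\le\tau^{-\kappa}$, and so, using \eqref{leb} again,
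\[
\|p^\alpha_s\|_s\le Cs^{-\kappa},\qquad\|\nabla p^\alpha_\tau\|_s\le C\tau^{-a}.
\]
The first and third bounds in \eqref{HK} now follow from \eqref{Y} and its analogue in $L^1$. The second is a special case of the third, because $\mu-\mu^y=\Div J$ for $J=y\int_0^1\mu^{\theta y}\,d\theta$, and $|J|_\TV=|y|$. \qed

\end{document}
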